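\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Khr}{\widetilde{\operatorname{Kh}}}
\newcommand{\KHI}{\operatorname{KHI}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\In}{\mathrm{I}^{\natural}}
\newcommand{\Is}{\mathrm{I}^{\sharp}}
\newcommand{\im}{\operatorname{im}}

\title{A short proof that Khovanov homology detects the unknots in $\RP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yang's theorem that Khovanov homology detects the unknot and the projective line in $\RP^3$. Adding tubes and twisting by the sign character make the instanton homology of a crossingless link a free module of rank one. This bounds the second page of Kronheimer--Mrowka's spectral sequence. A torsion calculation in the double cover finishes the proof. Both homology classes of knots are treated together.
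\end{abstract}

\maketitle

\section{Introduction}

Kronheimer and Mrowka \cite{KM11a} proved that Khovanov homology \cite{Kho} detects the unknot in $S^3$. Khovanov's construction was extended to links in $\RP^3$ by Asaeda, Przytycki and Sikora \cite{APS} over $\F=\Z/2$, and later over $\Z$; see \cite{Gab,MW}. Yang \cite{Yang} showed that the detection theorem extends as well. This paper gives a simpler proof of his result.

The \emph{class} of a link in $\RP^3$ is its homology class in $H_1(\RP^3)=\Z/2$. Each class contains a simplest knot. In class $0$ it is the unknot $U$, which bounds a disk, and in class $1$ it is the \emph{projective unknot} $U'=\RP^1$.

\begin{thm}[Yang]\label{main}
A knot $K\subset\RP^3$ satisfies $\dim\Khr(K;\F)=1$ if and only if it is isotopic to $U$ or to $U'$.
\end{thm}

As in \cite{KM11a,Yang}, there are two steps. The first compares Khovanov homology with reduced singular instanton homology. We write $m(K)$ for the mirror of $K$.

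\begin{thm}\label{upper}
For every link $K\subset\RP^3$ with a marked point,
\[\dim\In(\RP^3,m(K);\F)\le 2\dim\Khr(K;\F).\]
\end{thm}

Yang obtains this bound by computing the $E_1$ page of Kronheimer--Mrowka's spectral sequence exactly. For that he uses surgery triangles to find bases, and local coefficients to show that the bases do not depend on isotopies. He then computes the edge maps in each class. We show instead that every vertex of the cube is a free module of rank one over a local ring. This determines the edge maps up to units. Over $\F$ every unit has leading term $1$, so the units disappear on passing to an associated graded complex, and no compatible choice of bases is needed.

The second step is a lower bound for sutured instanton knot homology.

\begin{thm}\label{lower}
If the exterior of a knot $K\subset\RP^3$ is irreducible and has incompressible boundary, then $\dim_\CC\KHI(\RP^3,K)\ge3$.
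\end{thm}

In \cite{Yang} this step is quoted from \cite[Theorem 1.5]{LYb} in class $0$, and is obtained by modifying an argument of \cite{BLSY} in class $1$. We get both cases from one derivative of the Turaev torsion.

\begin{rem}
No result of \cite{Yang} is used below, but the two-step plan in $\RP^3$ is taken from there, as is the parity argument for saddles that take one circle to one circle. Rank-one modules play a similar role in Ozsv\'ath and Szab\'o's work on branched double covers \cite{OS}. Lemma \ref{tubes} is a form of Bar-Natan's four-tube relation \cite{BN}; Saltz \cite{Sal} studies that relation for Floer theories in $S^3$. The use of torsion to constrain knots with small Floer homology follows Rasmussen \cite{Ras} and Li--Ye \cite{LYb}.
\end{rem}

\subsection*{Organization of the paper}
Section \ref{sec:bg} fixes conventions and states the general theorems we use. Section \ref{sec:flat} constructs the module structure for crossingless links. Theorem \ref{upper} is proved in Section \ref{sec:E1}, and Theorems \ref{lower} and \ref{main} in Section \ref{sec:det}.

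\section{Background}\label{sec:bg}

\subsection{Khovanov homology in $\RP^3$}

Write $Y=\RP^3$ and $P=\RP^2\subset Y$. The complement of $P$ is an open ball. Projecting along its radii gives link diagrams in $P$.

Fix a marked point $p\in P$. A \emph{crossingless link} is a closed $1$-manifold $L\subset P$ containing $p$, and $|L|$ denotes its number of circles. Every circle bounds a disk in $P$, except that a class $1$ link has exactly one essential circle. Take one variable $x_c$ for each circle $c$, let $c_0$ be the marked circle, and put
\[A_L=\F[x_c]/(x_c^2,\ x_{c_0}).\]

Let $D$ be a diagram of $K$ with $N$ crossings, passing through $p$ away from the crossings. Its resolutions $D_v$, for $v\in\{0,1\}^N$, are crossingless links. The reduced Khovanov complex is $\widetilde C(D)=\bigoplus_vA_{D_v}$. Its differential $d_0$ is the sum of the following edge maps.
\begin{itemize}
\item If $c$ and $c'$ merge, take the quotient map that identifies $x_c$ with $x_{c'}$.
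\item If a circle splits into $c$ and $c'$, lift through that quotient map and multiply by $x_c+x_{c'}$.
\item If one circle turns into one circle, take the zero map.
\end{itemize}
The homology is $\Khr(K;\F)$.

For the group $\Kh$ of \cite{APS} we have $\dim\Kh(K;\F)=2\dim\Khr(K;\F)$, just as in $S^3$ \cite{Shu}. Indeed, drop the relation $x_{c_0}=0$ and call the resulting complex $C$. The subalgebras generated by the sums $x_c+x_{c'}$ form a subcomplex $B$, and $C=B\oplus x_{c_0}B$ with $B\cong C/x_{c_0}C=\widetilde C(D)$. In class $0$, the complex of \cite{APS} is $C$. In class $1$, it consists of two copies of $C/x_eC\cong B$, where $e$ is the essential circle. In particular, $\dim\Khr(K;\F)$ is an invariant of $K$.

\begin{rem}\label{conv}
In class $1$ one can instead reduce the complex of \cite{APS} at $p$, as in \cite[Section 2.1]{Yang}. This discards the terms of $d_0$ that change the label of $e$. The result is the associated graded complex of the filtration $x_e\widetilde C(D)\subset\widetilde C(D)$, so its homology is at least as large as ours. It can depend on the marked diagram: a kink on $U'$ carrying $p$ can give dimension $3$. Our proof covers this convention too. It shows that dimension $1$ for any marked diagram forces $K$ to be $U$ or $U'$, and the crossingless diagrams of these knots give dimension $1$.
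\end{rem}

\subsection{Instanton Floer homology}

Write $I(L)=\In(Y,L;\F)$ for a marked link $L\subset Y$. All bands below avoid the marked point. Surgery on a band $\beta$ gives a link $L_\beta$. The saddle cobordism and its reverse induce maps
\[f_\beta\colon I(L)\to I(L_\beta),\qquad \bar f_\beta\colon I(L_\beta)\to I(L).\]
We use the following results of Kronheimer and Mrowka \cite{KM11a}.

\begin{enumerate}
\item[(I1)] \emph{Functoriality and parity} (Section 4 and Proposition 4.4). Cobordisms of marked links in $[0,1]\times Y$ induce maps that respect composition and isotopy. In particular, the maps of disjoint bands commute. The groups are $\Z/4$-graded, and a cobordism $S$ from $L$ to $L'$ has degree $\chi(S)+|L|+|L'|$ modulo $2$.

\item[(I2)] \emph{Skein theory} (Section 6). Let $\beta'$ be $\beta$ with a half twist added in the appropriate direction. There is an exact triangle
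\[I(L_{\beta'})\xrightarrow{\ \bar f_{\beta'}\ }I(L)\xrightarrow{\ f_\beta\ }I(L_\beta)\longrightarrow I(L_{\beta'}),\]
whose third map is also induced by a saddle. For a diagram $D$ of $K$, there is a spectral sequence converging to $I(m(K))$ with $E_1=\bigoplus_vI(D_v)$. Its differential $d_1$ is the sum of the saddle maps along the edges of the cube, in the same direction as $d_0$.

\item[(I3)] \emph{Split unlinks} (Corollaries 5.9 and 8.5, Lemmas 8.3 and 8.7). Let $\Is(L)$ denote $I$ of the union of $L$ with a split marked unknot. Let $U_k$ be a $k$-component unlink in a ball disjoint from $L$. Then
\[\Is(L\sqcup U_k)\cong\Is(L)\otimes V^{\otimes k},\qquad V=\Is(S^3,U_1;\F)=\F[X]/(X^2),\]
naturally for split cobordisms. The elements $1$ and $X$ have different degrees. Standard merges and splits within $U_k$ act by Khovanov's multiplication and comultiplication.

\item[(I4)] \emph{Sutured homology} (Proposition 1.4 and Section 5). For a knot $K$, we have $\In(Y,K;\CC)\cong\KHI(Y,K)$.
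\end{enumerate}

We also need two general facts about $\KHI$. Let $M$ be the exterior of a knot $K$ in a rational homology sphere, let $H=H_1(M)$, and let $\mu\in H$ be the meridian. Let $a\colon H\to\Z$ be the surjection with $n:=a(\mu)>0$. It induces a $\Z$-grading on $\KHI$, defined up to a shift.

\begin{enumerate}
\item[(S1)] (Ghosh--Li \cite[Theorem 1.18 and Section 6]{GL}.) Suppose $M$ is irreducible with incompressible boundary. Then the highest and lowest degrees in which $\KHI$ is nonzero differ by $\|a\|+n$, where $\|a\|\ge0$ is the Thurston norm.

\item[(S2)] (Li--Ye \cite[Theorem 1.2]{LYa}, \cite[Theorem 1.1 and Remark 1.2]{LYb}.) Put $\theta=(\mu-1)\tau(M)\in\Z[H]/{\pm H}$, where $\tau(M)$ is the Turaev torsion. The graded Euler characteristic of $\KHI$ is the image of $\theta$ under $h\mapsto t^{a(h)}$. The absolute values of the coefficients of $\theta$ sum to at most $\dim\KHI$.
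\end{enumerate}

\section{The module structure for crossingless links}\label{sec:flat}

An \emph{arc on $L$} is an embedded arc in $Y$ that meets $L$ exactly in its endpoints, neither of which is $p$. An arc or band is \emph{flat} if it lies in $P$. Any two circles of a crossingless link are joined by a chain of flat arcs, as one sees by following a generic path in $P$.

\subsection{The two unknots}

Let $\varepsilon\colon\pi_1(Y)\to\{\pm1\}$ be the nontrivial character. Tensoring with the corresponding flat real line bundle is an involution of the configuration space that preserves the Chern--Simons flow. It induces an involution $\iota$ of $I(L)$. The line bundle extends over $[0,1]\times Y$, so $\iota$ commutes with all our cobordism maps. Put $y=1+\iota$, so that $y^2=0$.

\begin{lem}\label{base}
If $L$ is $U$ or $U'$, then $I(L)$ is free of rank one over $\F[y]/(y^2)$ and is supported in one degree modulo $2$.
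\end{lem}

\begin{proof}
The definition of $\In$ adds a small circle linking $L$ at $p$. In a flat connection, the holonomies around $L$ and around this circle anticommute, so they can be conjugated to the quaternions $\mathbf i$ and $\mathbf j$. This uses up the conjugation action. It identifies the critical set, with its Zariski tangent spaces, with
\[\{\rho\colon\pi_1(Y\setminus L)\to\SU(2)\mid\rho(\mu)=\mathbf i\}.\]
The group is $\langle\mu,g\mid g^2=1\rangle$ for $U$, and $\langle\mu,g\mid g^2=\mu\rangle$ for $U'$. In both cases $\varepsilon(g)=-1$. So we must solve $\rho(g)^2=1$ or $\rho(g)^2=\mathbf i$. Each equation has exactly two solutions, which are negatives of each other, and squaring is a local diffeomorphism at both.

Thus there are two critical points. They are nondegenerate, and $\iota$ exchanges them. Since the action on critical points is free, the perturbation can be chosen invariant \cite[Proposition 3.32]{KM11b} (see also \cite[Section 5]{KM11a}). Hence the Floer complex has two generators exchanged by $\iota$. As $\iota$ preserves relative gradings, their grading difference in $\Z/4$ equals its own negative. It is therefore even, and the differential vanishes.
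\end{proof}

\begin{lem}\label{exact}
Let $L$ be a crossingless link.
\begin{enumerate}
\item[(a)] $I(L)$ has dimension $2^{|L|}$. It is supported in one degree modulo $2$, which depends only on the class of $L$.
\item[(b)] Let $\beta$ be a band, possibly twisted, along a flat arc joining different circles. Then $f_\beta$ is surjective and $\ker f_\beta=\im\bar f_{\beta'}$.
\item[(c)] A flat band that preserves the number of circles induces the zero map.
\end{enumerate}
\end{lem}

\begin{proof}
We prove (a) and (b) by induction on $|L|$, starting from Lemma \ref{base}. Let $\beta$ be as in (b). One of the two circles it joins bounds a disk in $P$. Pushing the interior of this disk off $P$ shows that the isotopy class of $L_\beta$ does not depend on the twisting of $\beta$. So $L_\beta$ and $L_{\beta'}$ are isotopic to the same crossingless link, which has $|L|-1$ circles.

By (I1), the third map in (I2) has odd degree, so it vanishes by induction. The triangle becomes a short exact sequence whose maps have even degree. This gives (a) and (b). The map in (c) has odd degree, so it vanishes by (a).
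\end{proof}

\subsection{Tube operators}

For an arc $\alpha$ on $L$, choose a band $\beta$ with core $\alpha$ and set
\[T(\alpha)=\bar f_\beta f_\beta\colon I(L)\to I(L).\]
This is the map of the product cobordism with a tube added along $\alpha$.

\begin{lem}\label{tubes}
Let $L$ be a crossingless link.
\begin{enumerate}
\item[(a)] $T(\alpha)$ does not depend on $\beta$. Hence it depends only on the isotopy class of $\alpha$, and any two tube operators commute.
\item[(b)] Let $\alpha_1,\alpha_2,\alpha_3$ be arcs from a point $z\notin L$ to $L\setminus\{p\}$, disjoint except at $z$ and with interiors missing $L$. Then
\[T(\alpha_1\cup\alpha_2)+T(\alpha_2\cup\alpha_3)+T(\alpha_1\cup\alpha_3)=0.\]
\end{enumerate}
\end{lem}

\begin{proof}
We begin with (b). Place an unlink $O_1\sqcup O_2\sqcup O_3$ in a small ball around $z$, and merge each $O_i$ into $L$ by a band along $\alpha_i$. Then merge the extra marked unknot in the definition of $\Is$ into $L$, by a small flat band at $p$. This gives maps
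\[\Is(L)\otimes V^{\otimes3}\longrightarrow\Is(L)\longrightarrow I(L).\]
The first is surjective, since precomposing it with three births gives an isotopy. The second is surjective by Lemma \ref{exact}(b).

Disjoint bands commute, so the composite intertwines the standard tube from $O_i$ to $O_j$ with a tube along $\alpha_i\cup\alpha_j$. By (I3), the standard tube acts on $V^{\otimes3}$ as multiplication by $X_i+X_j$. These three operators sum to zero. This proves (b) for one choice of bands, so it remains to prove (a).

Make the same construction with two circles $O_1,O_2$ at the middle of $\beta$, using the two halves of $\beta$ as the merging bands. Bands with core $\alpha$ differ by half twists. Adding a half twist conjugates the standard tube by the isotopy that turns $O_1$ over. This isotopy acts on $V$ by a degree-preserving automorphism, which over $\F$ must be the identity. So $T(\alpha)$ is independent of $\beta$. Finally, any two arcs can be made disjoint, so their operators commute.
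\end{proof}

\begin{lem}\label{flat}
Let $\beta$ be a flat band on a crossingless link $L$, with core $\alpha$.
\begin{enumerate}
\item[(a)] If $\alpha$ joins different circles, then $\ker f_\beta=\im T(\alpha)$ and $T(\alpha)^2=0$.
\item[(b)] If both ends of $\alpha$ lie on one circle, then $T(\alpha)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $T(\alpha)=\bar f_\beta f_\beta=\bar f_{\beta'}f_{\beta'}$, and both $f_\beta$ and $f_{\beta'}$ are surjective. Therefore
\[\im\bar f_\beta=\im T(\alpha)=\im\bar f_{\beta'}=\ker f_\beta.\]
In particular $f_\beta\bar f_\beta=0$, and so $T(\alpha)^2=0$.

(b) If $\beta$ preserves the number of circles, apply Lemma \ref{exact}(c). Otherwise $\beta$ splits the circle. Its reverse is then a flat band $\gamma$ joining different circles of $L_\beta$, and $T(\alpha)=f_\gamma\bar f_\gamma$. We have just seen that this is zero.
\end{proof}

\subsection{Freeness}

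For a crossingless link $L$, put $\Lambda_L=A_L[y]/(y^2)$. This is a graded local ring of dimension $2^{|L|}$, with every variable in degree one.

\begin{prop}\label{module}
The action of $y$ on $I(L)$ extends to an action of $\Lambda_L$ with the following properties.
\begin{enumerate}
\item[(a)] $T(\alpha)=x_c+x_{c'}$ for every flat arc $\alpha$ from $c$ to $c'$.
\item[(b)] If a flat band $\beta$ merges $c$ and $c'$, then $f_\beta$ is linear with respect to the quotient map $\Lambda_L\to\Lambda_L/(x_c+x_{c'})=\Lambda_{L_\beta}$.
\item[(c)] $I(L)$ is free of rank one over $\Lambda_L$.
\end{enumerate}
\end{prop}

\begin{proof}
The radii of the ball $Y\setminus P$ are indexed by the double cover $S^2$ of $P$. Let $\widetilde L\subset S^2$ be the preimage of $L$, and fix $q_0\in\widetilde L$ over a point of $c_0\setminus\{p\}$. For $q\in\widetilde L$ not over $p$ and different from $\pm q_0$, let $x_q$ be the tube operator of the union of the radii to $q_0$ and to $q$.

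Suppose a flat arc $\alpha$ lifts to an arc from $q$ to $r$. Coning this lift to the center of the ball isotopes $\alpha$ to the union of the radii to $q$ and to $r$. So Lemma \ref{tubes}(b) gives
\begin{equation}\label{lift}
T(\alpha)=x_q+x_r.
\end{equation}
Apply Lemma \ref{flat}(b) to short flat arcs parallel to $L$. It shows that $x_q$ is constant on each component of $\widetilde L$, and that $x_q=0$ for $q$ near $q_0$.

Next we show that $x_q=x_{-q}$. Applying \eqref{lift} to both lifts of a flat arc gives $x_q+x_{-q}=x_r+x_{-r}$. Hence $x_q+x_{-q}$ is independent of $q$, and it suffices to treat one circle. In class $1$, take the essential circle, whose preimage is connected. In class $0$, one region of $P\setminus L$ is a M\"obius band, possibly with holes. It contains a flat arc, with both ends on one circle, whose lift joins the two lifts of that circle. Now use \eqref{lift} and Lemma \ref{flat}(b).

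So $x_q$ depends only on the circle $c$ below $q$, and we call it $x_c$. We have $x_{c_0}=0$, and \eqref{lift} gives (a). By Lemma \ref{tubes}(b), $x_c$ is the tube operator of any two radii ending on $c_0$ and $c$. These radii can be chosen to miss a given flat band, which gives (b). The $x_c$ commute with each other and with $y$. Each is a sum of operators $T(\alpha)$ along a chain of flat arcs, so $x_c^2=0$ by Lemma \ref{flat}. Thus $\Lambda_L$ acts.

We prove (c) by induction on $|L|$, starting from Lemma \ref{base}. If $|L|>1$, choose a flat band $\beta$ merging two circles $c$ and $c'$. By Lemmas \ref{exact}(b) and \ref{flat}(a),
\[I(L)/(x_c+x_{c'})I(L)\cong I(L_\beta),\]
and this module is cyclic by induction. Since $x_c+x_{c'}$ is nilpotent, $I(L)$ is cyclic. It has the same dimension as $\Lambda_L$, so it is free.
\end{proof}

\section{Bounding the $E_2$ page}\label{sec:E1}

\begin{proof}[Proof of Theorem \ref{upper}]
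Consider the spectral sequence in (I2). Choose any generator of each module $I(D_v)$. This identifies $E_1$ with
\[\bigoplus_v\Lambda_{D_v}=\widetilde C(D)\otimes\F[y]/(y^2),\]
to which we extend $d_0$ linearly in $y$. We claim that on each edge, $d_1$ is multiplication by a unit followed by $d_0$.

If the edge preserves the number of circles, both maps vanish, by Lemma \ref{exact}(c). Otherwise its ends are $L$ and $L_\beta$ in some order, where the flat band $\beta$ merges circles $c$ and $c'$ of $L$. Let $g$ and $g'$ be the chosen generators of $I(L)$ and $I(L_\beta)$, and let $\pi\colon\Lambda_L\to\Lambda_{L_\beta}$ be the quotient map. Since $f_\beta$ is linear and surjective, it takes $g$ to a generator. So $f_\beta(g)=\pi(u)g'$ for some unit $u\in\Lambda_L$. For $\lambda\in\Lambda_L$ we obtain
\begin{align*}
f_\beta(\lambda g)&=\pi(u\lambda)\,g',\\
\bar f_\beta\bigl(\pi(\lambda)g'\bigr)&=\bar f_\beta f_\beta(u^{-1}\lambda g)=(x_c+x_{c'})\,u^{-1}\lambda\,g,
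\end{align*}
using Proposition \ref{module}(a) in the second line. This proves the claim for merges and for splits.

Give a monomial $\lambda\in\Lambda_{D_v}$ the weight
\[2\deg\lambda-|D_v|-(v_1+\dots+v_N).\]
The map $d_0$ preserves weight. Every unit has constant term $1$, so $d_1-d_0$ strictly raises weight. Thus $d_0$ is the associated graded differential of $d_1$ for a finite filtration, and
\[\dim I(m(K))\le\dim H(E_1,d_1)\le\dim H(E_1,d_0)=2\dim\Khr(K;\F).\qedhere\]
\end{proof}

\section{Detection of the unknots}\label{sec:det}

\begin{proof}[Proof of Theorem \ref{lower}]
Use the notation of (S1) and (S2). Define a ring homomorphism $\varphi\colon\Z[H]\to\Z[t^{\pm1}]$ by $\varphi(h)=\varepsilon(h)t^{a(h)}$, and put $E(t)=\varphi(\theta)$. This polynomial is defined up to a factor $\pm t^i$. We first show that
\begin{equation}\label{small}
E(1)=0\qquad\text{and}\qquad|E'(1)|\le n/2.
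\end{equation}

The manifold $M$ is simple homotopy equivalent to a $2$-complex with one vertex, $k$ edges and $k-1$ faces. After sliding edges, we may assume that exactly one of the $k$ generators, say $g$, has $\varepsilon(g)=-1$. Apply $\varphi$ to the Fox matrix, delete the column of $g$, and call the determinant $\delta(t)$. The usual formula for the torsion \cite[Chapter II]{Tur} is $\varphi(\tau(M))=\delta(t)/(\varphi(g)-1)$. Since $\varphi(\mu)=t^n$, we get
\[E(t)=\frac{(t^n-1)\,\delta(t)}{-t^{a(g)}-1}.\]
Hence $E(1)=0$ and $|E'(1)|=n|\delta(1)|/2$.

Let $\Z_\varepsilon$ denote the integers twisted by $\varepsilon$. With these coefficients, the edge $g$ has boundary $-2$ and every other edge is a cycle. So $\delta(1)$ is the determinant of a square presentation matrix for $H_1(M;\Z_\varepsilon)$. Let $\widetilde M$ be the double cover of $M$ defined by $\varepsilon$. Since $H_2(M)=0$, the coefficient sequence $0\to\Z_\varepsilon\to\Z[\Z/2]\to\Z\to0$ gives
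\[H_1(M;\Z_\varepsilon)=\ker\bigl(H_1(\widetilde M)\to H_1(M)\bigr).\]
Now $\widetilde M$ is the exterior of a link in $S^3$ with one or two components. Its first homology is free on the meridians, and each meridian maps to $\mu$, which has infinite order. So the kernel is $0$ or $\Z$. Therefore $|\delta(1)|$ is $1$ or $0$, which proves \eqref{small}.

Suppose now that $\dim\KHI(Y,K)\le2$. By (S1), this group has dimension one in each of two degrees, and these differ by some $w\ge n$. Its graded Euler characteristic is then $\pm t^i\pm t^{i+w}$. By (S2), $\theta$ maps to this polynomial, and the absolute values of its coefficients sum to at most $2$. So $\theta=\pm h_1\pm h_2$ with $a(h_2)-a(h_1)=w$. Since $E(1)=0$, it follows that $E(t)=\pm t^i(t^w-1)$. Hence $|E'(1)|=w\ge n$, contradicting \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The crossingless diagrams of $U$ and $U'$ give $\Khr=\F$. Conversely, suppose that $\dim\Khr(K;\F)\le1$. By (I4), the universal coefficient theorem and Theorem \ref{upper},
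\[\dim_\CC\KHI(Y,m(K))\le\dim I(m(K))\le2.\]
The exterior $M$ of $K$ is homeomorphic to that of $m(K)$. By Theorem \ref{lower}, either $M$ is reducible, or it is irreducible with compressible boundary.

In the first case $K$ lies in a ball, because $\RP^3$ is irreducible. It then has a diagram in a disk, so $\Khr(K;\F)$ is the reduced Khovanov homology of the corresponding knot in $S^3$. The integral reduced homology of that knot has rank at most one, so it is the unknot by \cite[Section 1.1]{KM11a}. Thus $K=U$.

In the second case $M$ is a solid torus, so $K$ is a core of a genus one Heegaard splitting of $\RP^3$. The Heegaard torus is unique up to isotopy \cite{Bon}, and both cores of the standard splitting are projective lines. Thus $K=U'$.
\end{proof}

We close with a remark on scope. Theorems \ref{main} and \ref{upper} recover the detection theorem and the reduced rank inequality of \cite{Yang}. Our argument bounds the $E_2$ page but does not identify it. The identification is proved in \cite[Theorems 1.2 and 1.3]{Yang}, and is not needed for detection.

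\end{document}
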